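\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{assump}{Assumption}
\renewcommand{\theassump}{A-\arabic{assump}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ul}{\underline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

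\title[A short proof of the CLT for non-centered Gram matrices]
{A short proof of the CLT for the mutual information of non-centered Gram random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the random variable
$$
\cI_n(\rho)=\frac1N\log\det(\Sigma_n\Sigma_n^*+\rho I_N),\qquad
\Sigma_n=n^{-1/2}D_n^{1/2}X_n\tilde D_n^{1/2}+A_n ,
$$
where the $N\times n$ matrix $X_n$ has i.i.d.\ real or complex entries, $A_n$ is deterministic, $D_n$ and $\tilde D_n$ are deterministic and diagonal, and $N$ is comparable to $n$. Hachem, Kharouf, Najim and Silverstein proved that its fluctuations are Gaussian and computed their variance.

We give a short, self-contained proof of their theorem. The noise is switched on along a path that keeps the deterministic equivalent of the resolvent fixed. On this path the characteristic function approximately solves a linear differential equation. Its coefficient is given by two $2\times2$ Riccati equations, whose explicit solutions produce the two logarithms in the variance. Four finite moments suffice, in place of sixteen, and the same computation gives the bias.
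\end{abstract}

\maketitle

\noindent\textbf{Key words and phrases:} Random matrix, mutual information, Central Limit Theorem, interpolation, Riccati equation.\\
\noindent\textbf{AMS 2020 subject classification:} Primary 60B20, Secondary 60F05, 94A15.

\section{Introduction}

\subsection*{The model, the statistic, and earlier work}
Let $X_n$ be an $N\times n$ matrix with i.i.d.\ centered entries of unit variance, and let
\begin{equation}\label{eq:model}
\Sigma_n=Y_n+A_n,\qquad Y_n=\frac1{\sqrt n}D_n^{1/2}X_n\tilde D_n^{1/2},
\end{equation}
where $A_n$ is deterministic and $D_n$, $\tilde D_n$ are deterministic, diagonal and nonnegative. For a fixed $\rho>0$, put
$$
\cI_n(\rho)=\frac1N\log\det(\Sigma_n\Sigma_n^*+\rho I_N).
$$
Up to an additive constant, this is the mutual information per receive antenna of a Rician channel with gain matrix $\Sigma_n$. Its fluctuations govern the outage probability.

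A deterministic equivalent of $\cI_n$ was found by Hachem, Loubaton and Najim \cite{HLN07}, and Taricco \cite{Tar08} computed the variance for Gaussian entries by the replica method. The Central Limit Theorem (CLT) is due to Hachem, Kharouf, Najim and Silverstein \cite{HKNS}. It requires sixteen moments, and puts no restriction on $\E X_{ij}^2$ or on the third and fourth moments. Their proof follows the martingale method of \cite{BS04,HLN08} and imports estimates on bilinear forms of the resolvent from \cite{HLNV}. Most of the work goes into deriving and solving a system of approximate equations between four families of quantities built from conditional expectations of resolvents.

Several extensions have followed. Banna, Najim and Yao \cite{BNY} treat general linear statistics when $D_n$ and $\tilde D_n$ are scalar. Zhang and Song \cite{ZS} compute the bias of $\cI_n$. Zhang, Song and Letaief \cite{ZSL} carry the martingale method over to non-separable variance profiles. When $A_n=0$, there is a proof by integration by parts for Gaussian entries \cite{HKLNP}, and non-diagonal $D_n$, $\tilde D_n$ have recently been handled under four moments by Li, Liu and Pan \cite{LLP} and by Ren, Han, Yang and Chen \cite{RHYC}.

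This article gives a direct proof of the theorem of \cite{HKNS} in its full generality. The tools are block inversion, Taylor's formula, Gronwall's lemma and the Efron--Stein inequality. No limit theorem or estimate from random matrix theory is assumed.

\subsection*{Presentation of the proof}
Let $s=\sqrt\rho$. Up to a constant, $N\cI_n$ is the log-determinant of
$$
H_1=\begin{pmatrix}sI_N&\Sigma_n\\-\Sigma_n^*&sI_n\end{pmatrix}.
$$
We join $H_1$ to a deterministic matrix $H_0$ by a path $(H_t)_{0\le t\le1}$. The noise is multiplied by $\sqrt t$, and a diagonal term proportional to $1-t$ stands in for the missing noise. The proof then consists of three observations.

\smallskip\noindent\emph{The resolvent does not drift.} The diagonal of $H_t^{-1}$ stays close to that of $H_0^{-1}$. This follows from Gronwall's lemma.

\smallskip\noindent\emph{Traces with two resolvents solve a Riccati equation.} These traces form two $2\times2$ matrices. Each approximately solves $z'=z^2$, with an explicit initial value $\Gamma$ or $\ul\Gamma$. The solution is $\Gamma(I-t\Gamma)^{-1}$, and the integral of its trace over $[0,1]$ is $-\log\det(I-\Gamma)$.

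\smallskip\noindent\emph{The log-determinant solves a heat equation.} Changing one entry of $\Sigma_n$ multiplies $\det H_t$ by an explicit quadratic polynomial. It follows that the characteristic function $\phi$ of the centered log-determinant satisfies $\phi'=-\frac12u^2v(t)\phi+o(1)$. Here $v(t)$ is the sum of the traces of the two Riccati solutions and a fourth cumulant term.

\smallskip
Only one resolvent appears at a time, and no row or column is ever removed. The matrix $A_n$ enters the probabilistic estimates only through the initial condition. Real, circular and non-circular entries are treated together.

The ingredients have precedents. Guerra and Toninelli \cite{GT} proved a CLT for the free energy of the Sherrington--Kirkpatrick model by following its characteristic function along a compensated interpolation, and our scheme is modelled on theirs. Our path is an instance of the method of characteristics; see von Soosten and Warzel \cite{SW}. For Hermitized matrices, that method has been applied to products of two resolvents by Cipolloni, Erd\H os and Schr\"oder \cite{CES}, and to log-determinants in \cite{BCH,CL}. The cumulant expansion was brought to random matrices by Khorunzhy, Khoruzhenko and Pastur \cite{KKP}. Lytova and Pastur \cite{LP} combined it with interpolation towards a Gaussian matrix, and \cite{LLP} also proceeds by such a comparison. Our path ends at a deterministic matrix, so the Gaussian case needs no separate proof.

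\subsection*{Outline of the article}
The results are stated in Section \ref{sec:clt}. Section \ref{sec:prelim} introduces the path and two preliminary lemmas, which are proved in the Appendix. The CLT is proved in Sections \ref{sec:I} (characteristic function), \ref{sec:II} (resolvent along the path) and \ref{sec:III} (bounds on the variance). Section \ref{sec:bias} deals with the bias.

\section{The Central Limit Theorem for $\cI_n(\rho)$}\label{sec:clt}

\subsection{Notations, assumptions and deterministic equivalents}
Throughout, $\rho>0$ is fixed and $N=N(n)$ satisfies $0<\inf_n N/n\le\sup_n N/n<\infty$. The index $n$ is usually omitted. We write $\ii=\sqrt{-1}$. For a matrix $B$, we denote by $B^T$, $\bar B$, $B^*$ and $\|B\|$ its transpose, entrywise conjugate, adjoint and spectral norm. For a square matrix of any size, $\tau(B)=n^{-1}\tr B$.

\begin{assump}\label{A1}
The entries of $X_n$ are independent copies of a complex random variable $x$ with $\E x=0$, $\E|x|^2=1$ and $\E|x|^4<\infty$.
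\end{assump}

\begin{assump}\label{A2}
The complex $N\times n$ matrices $A_n$ satisfy $\sup_n\|A_n\|<\infty$.
\end{assump}

\begin{assump}\label{A3}
The matrices $D_n=\diag(d_i;\,i\le N)$ and $\tilde D_n=\diag(\tilde d_j;\,j\le n)$ are nonnegative, and
$$
\sup_n\max(\|D_n\|,\|\tilde D_n\|)<\infty,\qquad \inf_n\min(\tau(D_n),\tau(\tilde D_n))>0 .
$$
\end{assump}

The letters $K$ and $c$ denote positive constants whose values may vary. These constants, and those implicit in $\cO(\cdot)$, depend only on $\rho$, on $\E|x|^4$ and on the bounds above. For matrices, $\cO(\cdot)$ refers to the spectral norm. Put
$$
\vartheta=\E x^2,\qquad \kappa=\E|x|^4-2-|\vartheta|^2,\qquad
\eps_n=n^{-1/2}+\E\big[|x|^4\min(1,n^{-1/2}|x|)\big].
$$
By dominated convergence, $\eps_n\to0$.

Let $\delta,\tilde\delta\ge0$ solve the fundamental equations
\begin{equation}\label{eq:fund}
\begin{aligned}
\delta&=\tau(DT),& T&=\big(\rho(I_N+\tilde\delta D)+A(I_n+\delta\tilde D)^{-1}A^*\big)^{-1},\\
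\tilde\delta&=\tau(\tilde D\tilde T),& \tilde T&=\big(\rho(I_n+\delta\tilde D)+A^*(I_N+\tilde\delta D)^{-1}A\big)^{-1}.
\end{aligned}
\end{equation}
The values at $z=-\rho$ of the Stieltjes transforms used in \cite{HLN07,HKNS} form such a pair. Our proof applies to any nonnegative solution, and one exists by Brouwer's theorem on $[0,\tau(D)/\rho]\times[0,\tau(\tilde D)/\rho]$. With $P=TA(I_n+\delta\tilde D)^{-1}$, define
\begin{align*}
\gamma&=\tau(DTDT),& \tilde\gamma&=\tau(\tilde D\tilde T\tilde D\tilde T),& F&=\tau(DP\tilde DP^*),\\
\ul\gamma&=\tau(DTD\bar T),& \ul{\tilde\gamma}&=\tau(\tilde D\tilde T\tilde D\bar{\tilde T}),& \ul F&=\tau(D\bar P\tilde DP^*),\\
\alpha&=\frac\rho n\sum_{i=1}^Nd_i^2T_{ii}^2,& \tilde\alpha&=\frac\rho n\sum_{j=1}^n\tilde d_j^2\tilde T_{jj}^2 .
\end{align*}
Since $T$ and $\tilde T$ are Hermitian, all these numbers are real, except possibly $\ul F$.

\subsection{The Central Limit Theorem}

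\begin{theo}[The CLT]\label{th:clt}
Under Assumptions \ref{A1}--\ref{A3}, the numbers
$$
\Delta_n=(1-F)^2-\rho^2\gamma\tilde\gamma,\qquad
\ul\Delta_n=|1-\vartheta\ul F|^2-|\vartheta|^2\rho^2\,\ul\gamma\,\ul{\tilde\gamma}
$$
are positive for every $n$, and
$$
\Theta_n=-\log\Delta_n-\log\ul\Delta_n+\kappa\,\alpha\tilde\alpha
$$
satisfies $c\le\Theta_n\le K$. Moreover,
$$
\frac N{\sqrt{\Theta_n}}\big(\cI_n(\rho)-\E\cI_n(\rho)\big)\xrightarrow[n\to\infty]{\mathcal D}\mathcal N(0,1).
$$
\end{theo}

\begin{rem}
Substituting the definitions of $P$, $\alpha$ and $\tilde\alpha$ gives the expressions of $\Delta_n$, $\ul\Delta_n$ and $\Theta_n$ in \cite[Theorem 2.2]{HKNS}. Theorem \ref{th:clt} is that theorem with $\E|x|^{16}<\infty$ weakened to $\E|x|^4<\infty$. The law of $x$ may also depend on $n$, provided $|x|^4$ is uniformly integrable, since then $\E|x|^4$ is bounded and $\eps_n\to0$.
\end{rem}

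The deterministic equivalent of $\cI_n(\rho)$ is
$$
V_n(\rho)=-\frac1N\log\det T+\frac1N\log\det(I_n+\delta\tilde D)-\frac{\rho n}N\delta\tilde\delta .
$$
The next formula is not needed for the CLT. Under sixteen moments, it was obtained in \cite{HKNS} for $A=0$ and in \cite{ZS} for general $A$.

\begin{prop}[The bias]\label{prop:bias}
Under Assumptions \ref{A1}--\ref{A3},
$$
N\big(\E\cI_n(\rho)-V_n(\rho)\big)=\tfrac12\log\ul\Delta_n-\tfrac12\kappa\,\alpha\tilde\alpha+\cO(\eps_n).
$$
\end{prop}

\section{Notations and preliminary results}\label{sec:prelim}

\subsection{Further notations}
Let $s=\sqrt\rho$, and let $\cH$ be the set of matrices
$$
H=\begin{pmatrix}Z&\Omega\\-\Omega^*&\tilde Z\end{pmatrix},\qquad
\Omega\in\C^{N\times n},\quad Z\ge sI_N\text{ and }\tilde Z\ge sI_n\text{ real diagonal}.
$$
We regard $G=H^{-1}$ and $L=\log\det H$ as smooth functions of $H\in\cH$. Since $\re(v^*Hv)\ge s\|v\|^2$ for every vector $v$, we have
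\begin{equation}\label{eq:norm}
\|G\|\le s^{-1},\qquad \sum_{k,l}|G_{kl}|^2\le Kn .
\end{equation}
Put $Q=(Z+\Omega\tilde Z^{-1}\Omega^*)^{-1}$ and $\tilde Q=(\tilde Z+\Omega^*Z^{-1}\Omega)^{-1}$. Block inversion gives
\begin{equation}\label{eq:block}
G=\begin{pmatrix}Q&-Q\Omega\tilde Z^{-1}\\ \tilde Z^{-1}\Omega^*Q&\tilde Q\end{pmatrix},\qquad
\det H=\frac{\det\tilde Z}{\det Q}>0 .
\end{equation}
In the sequel $1\le i\le N$, $1\le j\le n$ and $j'=N+j$. By \eqref{eq:block}, the diagonal of $G$ is positive and $G_{ij'}=-\overline{G_{j'i}}$. Let $(e_k)$ be the canonical basis of $\C^{N+n}$, and for $w\in\C$ put
$$
U_{ij}(w)=w\,e_ie_{j'}^T-\bar w\,e_{j'}e_i^T,\qquad
\sigma_{ij}=\Big(\frac{d_i\tilde d_j}n\Big)^{1/2},\qquad
W=\sum_{i,j}\sigma_{ij}U_{ij}(X_{ij}).
$$
Thus $W$ has off-diagonal blocks $Y$ and $-Y^*$. We also need
$$
\Lambda_1=\begin{pmatrix}D&0\\0&0\end{pmatrix},\qquad
\Lambda_2=\begin{pmatrix}0&0\\0&\tilde D\end{pmatrix},\qquad
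\cS(B)=\tau(\Lambda_2B)\Lambda_1+\tau(\Lambda_1B)\Lambda_2 .
$$

The interpolating path is
$$
H_t=\begin{pmatrix}s\big(I_N+(1-t)\tilde\delta D\big)&A+\sqrt t\,Y\\
-(A+\sqrt t\,Y)^*&s\big(I_n+(1-t)\delta\tilde D\big)\end{pmatrix}\in\cH,\qquad 0\le t\le1 .
$$
A subscript $t$ means evaluation at $H_t$, as in $G_t$ and $L_t$. The matrix $M=H_0^{-1}$ is deterministic. By \eqref{eq:block} and \eqref{eq:fund},
\begin{equation}\label{eq:M}
M=\begin{pmatrix}sT&-P\\P^*&s\tilde T\end{pmatrix},\qquad
\cS(M)=s\tilde\delta\Lambda_1+s\delta\Lambda_2,\qquad
H_t=H_0-t\,\cS(M)+\sqrt t\,W .
\end{equation}
The determinant formula in \eqref{eq:block}, used at both ends of the path, gives
\begin{equation}\label{eq:ends}
L_1-L_0=N\big(\cI_n(\rho)-V_n(\rho)\big)-n\rho\delta\tilde\delta .
\end{equation}
We measure the distance from $G$ to $M$ by
$$
\xi=\frac1n\sum_{k=1}^{N+n}|G_{kk}-M_{kk}|,\qquad
\beta_a=\tau\big(\Lambda_a(G-M)\big)\quad(a=1,2).
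$$
Note that $|\beta_a|\le K\xi$.

\subsection{Three identities}

\subsubsection*{Changing one entry}
Put $g_{ij}=G_{j'i}$ and $p_{ij}=G_{ii}G_{j'j'}$. The matrix $U_{ij}(w)$ is supported on the indices $i,j'$, so
\begin{equation}\label{eq:det}
\frac{\det(H+U_{ij}(w))}{\det H}
=\det\begin{pmatrix}1+\bar g_{ij}\bar w&G_{ii}w\\-G_{j'j'}\bar w&1+g_{ij}w\end{pmatrix}
=|1+g_{ij}w|^2+p_{ij}|w|^2 .
\end{equation}

\subsubsection*{Averaging over the noise}
Let
$$
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\ul J=\begin{pmatrix}0&\vartheta\\\bar\vartheta&0\end{pmatrix}.
$$
For a deterministic matrix $B$ of size $N+n$,
\begin{equation}\label{eq:cov}
\begin{aligned}
\E\,WBW^*&=\sum_{a,b=1}^2J_{ab}\,\tau(\Lambda_bB)\,\Lambda_a+\cO(\|B\|/n),\\
\E\,WBW^T&=\sum_{a,b=1}^2\ul J_{ab}\,\tau(\Lambda_bB)\,\Lambda_a+\cO(\|B\|/n).
\end{aligned}
\end{equation}
Indeed, denote the blocks of $B$ by $B^{ab}$. The diagonal blocks of $WBW^*$ are $YB^{22}Y^*$ and $Y^*B^{11}Y$, and those of $WBW^T$ are $YB^{22}Y^T$ and $Y^*B^{11}\bar Y$. Their expectations are the displayed sums. The expectation of each off-diagonal block is $n^{-1}D(B^{21})^T\tilde D$ or $n^{-1}\tilde D(B^{12})^TD$, times a scalar of modulus at most one. Note that the first sum in \eqref{eq:cov} is $\cS(B)$.

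\subsubsection*{Traces with two resolvents}
Define bounded $2\times2$ matrices $R$ and $\ul R$, functions of $H$, by
\begin{align*}
R_{ab}&=\tau(\Lambda_aG\Lambda_bG^*)=\frac1n\sum_{k,l}[\Lambda_a]_{kk}[\Lambda_b]_{ll}\,|G_{kl}|^2,\\
\ul R_{ab}&=\tau(\Lambda_aG\Lambda_bG^T)=\frac1n\sum_{k,l}[\Lambda_a]_{kk}[\Lambda_b]_{ll}\,G_{kl}^2 .
\end{align*}
Since $G_{ij'}=-\bar g_{ij}$,
\begin{equation}\label{eq:traces}
\tr RJ=2\sum_{i,j}\sigma_{ij}^2|g_{ij}|^2,\qquad
\tr\ul R\,\ul J=2\sum_{i,j}\sigma_{ij}^2\re(\vartheta g_{ij}^2).
\end{equation}
By \eqref{eq:M}, the values of $RJ$ and $\ul R\,\ul J$ at $H_0$ are
\begin{equation}\label{eq:Gamma}
\Gamma=\begin{pmatrix}F&\rho\gamma\\\rho\tilde\gamma&F\end{pmatrix},\qquad
\ul\Gamma=\begin{pmatrix}\overline{\vartheta\ul F}&\vartheta\rho\ul\gamma\\\bar\vartheta\rho\ul{\tilde\gamma}&\vartheta\ul F\end{pmatrix}.
\end{equation}
In particular, $\Delta_n=\det(I-\Gamma)$ and $\ul\Delta_n=\det(I-\ul\Gamma)$.

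\subsection{A deterministic estimate}
The following lemma is proved in Appendix \ref{app:det}.

\begin{lemma}\label{lem:det}
We have $c\le\alpha,\tilde\alpha\le K$, and $\|\Gamma^k\|+\|\ul\Gamma^k\|\le K(1-c)^k$ for all $k\ge1$.
\end{lemma}

Hence $(I-t\Gamma)^{-1}$ and $(I-t\ul\Gamma)^{-1}$ are bounded for $t\in[0,1]$. By \eqref{eq:Gamma}, $\det(I-t\Gamma)$ and $\det(I-t\ul\Gamma)$ are real. They never vanish and equal $1$ at $t=0$, so they are positive. The functions
$$
q(t)=\tr\Gamma(I-t\Gamma)^{-1},\qquad \ul q(t)=\tr\ul\Gamma(I-t\ul\Gamma)^{-1}
$$
are minus their logarithmic derivatives. They are real and bounded, and
\begin{equation}\label{eq:logs}
\int_0^1q=-\log\Delta_n=\sum_{k\ge1}\frac{\tr\Gamma^k}k,\qquad
\int_0^1\ul q=-\log\ul\Delta_n=\sum_{k\ge1}\frac{\tr\ul\Gamma^k}k .
\end{equation}

\subsection{Calculus along the path}
Let $\partial,\bar\partial$ be the Wirtinger derivatives in $w\in\C$, so that $\nabla_x=x\partial+\bar x\bar\partial$ is the derivative in the direction $x$. The cumulants of $x$ are encoded by the constant-coefficient differential operators
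$$
\cC_2=\E\nabla_x^2=\vartheta\partial^2+2\partial\bar\partial+\bar\vartheta\bar\partial^2,\qquad
\cC_3=\E\nabla_x^3,\qquad \cC_4=\E\nabla_x^4-3\cC_2^2 .
$$
If $f_k$ is the homogeneous part of degree $k$ in the Taylor expansion of $f$ at $0$, then $\cC_kf(0)=\cC_kf_k$. Moreover,
\begin{equation}\label{eq:C}
\cC_2f_2=2\,\E f_2(x),\qquad \cC_3f_3=6\,\E f_3(x),\qquad \cC_4|w|^4=24\kappa .
\end{equation}
The last identity holds because $\partial^2\bar\partial^2$ has coefficient $6\E|x|^4-3(4+2|\vartheta|^2)=6\kappa$ in $\cC_4$.

Let $\Phi:\cH\to\C$ be smooth. We write $\cC_k^{ij}\Phi(H)$ and $\nabla^{ij}\Phi(H)$ for the values at $w=0$ of $\cC_k$ and of the gradient, applied to $w\mapsto\Phi(H+U_{ij}(w))$. Define
\begin{equation}\label{eq:L}
\cL\Phi=\frac12\sum_{i,j}\sigma_{ij}^2\,\cC_2^{ij}\Phi-d\Phi[\cS(M)]
=\frac12\E_W\,d^2\Phi[W,W]-d\Phi[\cS(M)] ,
\end{equation}
where $\E_W$ averages over $W$ with $H$ held fixed. We call $\Phi$ \emph{$\lambda$-regular} if its differential is bounded on $\cH$ and if, for all $H,i,j$, the partial derivatives of orders $1$ to $5$ of $w\mapsto\Phi(H+U_{ij}(w))$ are bounded by $\lambda$.

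The next lemma is a form of the cumulant expansion \cite{KKP,LP} and of the Efron--Stein inequality. It is proved in Appendix \ref{app:calc}.

\begin{lemma}\label{lem:calc}
If $\Phi$ is $\lambda$-regular, then $t\mapsto\E\Phi(H_t)$ is continuous on $[0,1]$ and, uniformly in $t\in(0,1]$,
\begin{gather}
\frac d{dt}\E\Phi(H_t)=\E\Big[\cL\Phi+\sum_{i,j}\Big(\frac{\sqrt t\,\sigma_{ij}^3}4\cC_3^{ij}\Phi+\frac{t\,\sigma_{ij}^4}{12}\cC_4^{ij}\Phi\Big)\Big](H_t)+\cO(\lambda\eps_n),\label{eq:interp}\\
\var\Phi(H_t)\le\frac Kn\sum_{i,j}\E\|\nabla^{ij}\Phi(H_t)\|^2+K\lambda^2 .\label{eq:ES}
\end{gather}
\end{lemma}

Regularity is easy to check for the functions we need. A partial derivative of order $k\ge1$ of $w\mapsto(H+U_{ij}(w))^{-1}$ is a sum of $k!$ products $\pm GUG\cdots UG$, in which each $U$ is $U_{ij}(1)$ or $U_{ij}(\ii)$. Each product has bounded norm and rank at most two, so its trace against a bounded matrix is $\cO(1)$. Since $dL[U]=\tr GU$, the same remark shows that $L$ is $K$-regular.

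\begin{coro}\label{cor:traces}
Let $B,B'$ be deterministic matrices of norm $\cO(1)$, and let $\Phi$ be one of $\tr BG$, $\tr BGB'G^*$, $\tr BGB'G^T$. Then $\Phi$ is $K$-regular, and
$$
\var\Phi(H_t)\le K,\qquad \frac d{dt}\E\Phi(H_t)=\E\,\cL\Phi(H_t)+\cO(\sqrt n).
$$
\end{coro}

\begin{proof}
Regularity follows from the remark above and the Leibniz rule. The formula for the derivative follows from \eqref{eq:interp}, because $\sum\sigma_{ij}^3=\cO(\sqrt n)$ and $\sum\sigma_{ij}^4=\cO(1)$. For $U=-U^*$, the identity $dG[U]=-GUG$ shows in all three cases that $d\Phi[U]=\tr CU$, with a matrix $C=C(H)$ of norm $\cO(1)$. Hence $\sum_{i,j}\|\nabla^{ij}\Phi\|^2\le K\tr CC^*\le Kn$, and \eqref{eq:ES} bounds the variance.
\end{proof}

\section{Proof of Theorem \ref{th:clt} (part I)}\label{sec:I}
\begin{center}\emph{A differential equation for the characteristic function}\end{center}

\subsection{The derivative of $\E h(L_t)$}
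Let $h:\R\to\C$ be smooth, with $\|h\|_*=\max_{1\le k\le5}\sup|h^{(k)}|<\infty$. By the chain rule, $\Phi=h(L)$ is $K\|h\|_*$-regular. We compute the three terms of \eqref{eq:interp}. Below, $h'$ and $h''$ are evaluated at $L$, and we often write $g,p$ for $g_{ij},p_{ij}$.

By \eqref{eq:det},
$$
\Phi(H+U_{ij}(w))=h\big(L+\log(1+r)\big),\qquad r=2\re(gw)+(p+|g|^2)|w|^2 .
$$
As a function of $r$, the right side has first and second derivatives $h'$ and $h''-h'$ at $r=0$. Its Taylor expansion in $w$ therefore has the homogeneous parts
\begin{align*}
f_2&=h'\,(p+|g|^2)|w|^2+2(h''-h')\big(\re(gw)\big)^2,\\
f_3&=2(h''-h')\,p\,|w|^2\re(gw)+\cdots,\\
f_4&=\tfrac12(h''-h')\,p^2|w|^4+\cdots .
\end{align*}
The dots stand for polynomials with coefficients $\cO(\|h\|_*|g|^2)$. Since $\sum|g_{ij}|^2\le Kn$ by \eqref{eq:norm}, they contribute $\cO(\|h\|_*n^{-1/2})$ to \eqref{eq:interp}.

\subsubsection*{Second order}
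We have $2\E(\re(gx))^2=|g|^2+\re(\vartheta g^2)$, so \eqref{eq:C} gives
$$
\tfrac12\cC_2^{ij}\Phi=h'\big(p-\re(\vartheta g^2)\big)+h''\big(|g|^2+\re(\vartheta g^2)\big).
$$
Moreover $d\Phi[\cS(M)]=h'\tr G\cS(M)$. Since $\tau(\Lambda_1G)=s\delta+\beta_1$ and $\tau(\Lambda_2G)=s\tilde\delta+\beta_2$,
\begin{align*}
\sum_{i,j}\sigma_{ij}^2p_{ij}-\tr G\cS(M)
&=n\big[\tau(\Lambda_1G)\tau(\Lambda_2G)-s\tilde\delta\,\tau(\Lambda_1G)-s\delta\,\tau(\Lambda_2G)\big]\\
&=n\beta_1\beta_2-n\rho\delta\tilde\delta .
\end{align*}
The terms linear in $\beta_1,\beta_2$ have cancelled; this is the purpose of the diagonal term in $H_t$. With \eqref{eq:traces}, we get
$$
\cL\Phi=h'\Big(n\beta_1\beta_2-n\rho\delta\tilde\delta-\tfrac12\tr\ul R\,\ul J\Big)+\tfrac12h''\big(\tr RJ+\tr\ul R\,\ul J\big).
$$

\subsubsection*{Third order}
The displayed part of $f_3$ contributes $12(h''-h')\,p\,\re(g\,\E[|x|^2x])$ to $\cC_3^{ij}\Phi$. Now
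$$
\sum_{i,j}\sigma_{ij}^3p_{ij}g_{ij}=n^{-3/2}\sum_{i,j}\big(\tilde d_j^{3/2}G_{j'j'}\big)\,G_{j'i}\,\big(d_i^{3/2}G_{ii}\big).
$$
The last sum is a bilinear form of $G$ in two vectors of norm $\cO(\sqrt n)$, so it is $\cO(n)$. The whole third-order term is therefore $\cO(\|h\|_*n^{-1/2})$.

\subsubsection*{Fourth order}
By \eqref{eq:C}, the displayed part of $f_4$ contributes $12\kappa(h''-h')p^2$ to $\cC_4^{ij}\Phi$. Since the diagonal of $M$ is that of $sT$ and $s\tilde T$,
$$
\sum_{i,j}\sigma_{ij}^4p_{ij}^2=\Big(\frac1n\sum_id_i^2G_{ii}^2\Big)\Big(\frac1n\sum_j\tilde d_j^2G_{j'j'}^2\Big)=\alpha\tilde\alpha+\cO(\xi).
$$

Adding the three contributions, we obtain
\begin{equation}\label{eq:main}
\begin{aligned}
\frac d{dt}\E h(L_t)={}&\E\Big[h'\Big(n\beta_1\beta_2-n\rho\delta\tilde\delta-\tfrac12\tr\ul R\,\ul J-\kappa t\alpha\tilde\alpha\Big)\Big]\\
&+\tfrac12\E\Big[h''\Big(\tr RJ+\tr\ul R\,\ul J+2\kappa t\alpha\tilde\alpha\Big)\Big]
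+\cO\big(\|h\|_*(\eps_n+\E\xi_t)\big),
\end{aligned}
\end{equation}
where all functions are evaluated at $H_t$.

\subsection{Key lemmas for the identification of the variance}
The following two lemmas, proved in Section \ref{sec:II}, show that the random coefficients in \eqref{eq:main} are almost deterministic. Both hold uniformly in $t\in[0,1]$.

\begin{lemma}\label{lem:diag}
We have $\E\xi_t\le Kn^{-1/2}$.
\end{lemma}

\begin{lemma}\label{lem:riccati}
We have $\E|\tr R_tJ-q(t)|+\E|\tr\ul R_t\,\ul J-\ul q(t)|\le Kn^{-1/2}$.
\end{lemma}

Put $m_a(t)=\E\beta_a(H_t)$. Lemma \ref{lem:diag} gives $m_a=\cO(n^{-1/2})$, and Corollary \ref{cor:traces} gives $\var\beta_a(H_t)=\cO(n^{-2})$. Hence, at $H_t$,
$$
\E|n\beta_1\beta_2-nm_1m_2|\le Kn\,(n^{-3/2}+n^{-2})\le Kn^{-1/2}.
$$
Equation \eqref{eq:main} thus becomes
\begin{equation}\label{eq:heat}
\frac d{dt}\E h(L_t)=b(t)\,\E h'(L_t)+\tfrac12v(t)\,\E h''(L_t)+\cO(\|h\|_*\eps_n),
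\end{equation}
with the deterministic coefficients
$$
b=nm_1m_2-n\rho\delta\tilde\delta-\tfrac12\ul q-\kappa t\alpha\tilde\alpha,\qquad
v=q+\ul q+2\kappa t\alpha\tilde\alpha .
$$
The function $v$ is bounded, and $\int_0^1v=\Theta_n$ by \eqref{eq:logs}.

\subsection{The characteristic function}
Fix $u\in\R$ and let $\phi(t)=\E\exp\big(\ii u(L_t-\E L_t)\big)$. Then $\phi(0)=1$, because $L_0$ is deterministic. Apply \eqref{eq:heat} to $h(\ell)=\ell$ and to $h(\ell)=e^{\ii u\ell}$. The terms containing $b$ cancel in $\phi'$, and we are left with
$$
\phi'(t)=-\tfrac12u^2v(t)\phi(t)+\cO\big((1+|u|)^5\eps_n\big).
$$
Integrating this equation and using \eqref{eq:ends}, we find
\begin{equation}\label{eq:char}
\Big|\E\exp\big(\ii uN(\cI_n-\E\cI_n)\big)-e^{-u^2\Theta_n/2}\Big|\le Ke^{Ku^2}\eps_n .
\end{equation}

\section{Proof of Theorem \ref{th:clt} (part II)}\label{sec:II}
\begin{center}\emph{The resolvent along the path}\end{center}

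We have $dG[W]=-GWG$, $d^2G[W,W]=2GWGWG$ and $W^*=-W$. Applying $\cL$ entrywise and using \eqref{eq:cov}, we get
\begin{equation}\label{eq:LG}
\cL G=G\big(\cS(M)-\cS(G)\big)G+\cO(n^{-1})=\cO\big(|\beta_1|+|\beta_2|+n^{-1}\big).
\end{equation}
In particular, $\cL G=\cO(\xi+n^{-1})$.

\subsection{Proof of Lemma \ref{lem:diag}}
Let $B$ be a diagonal matrix with entries $\pm1$. Since $G_0=M$, Corollary \ref{cor:traces} and \eqref{eq:LG} give
$$
\big|\E\,\tau\big(B(G_t-M)\big)\big|\le K\int_0^t\E\xi_r\,dr+Kn^{-1/2},\qquad \var(\tr BG_t)\le K .
$$
For a suitable choice of signs, the left side of the first inequality equals $n^{-1}\sum_k|\E[G_t]_{kk}-M_{kk}|$. Averaging the second inequality over all choices of signs gives $\sum_k\var[G_t]_{kk}\le K$. By the Cauchy--Schwarz inequality,
$$
\frac1n\sum_k\E\big|[G_t]_{kk}-\E[G_t]_{kk}\big|\le Kn^{-1/2}.
$$
Therefore $\E\xi_t\le K\int_0^t\E\xi_r\,dr+Kn^{-1/2}$, and Gronwall's lemma concludes the proof.\qed

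\subsection{Proof of Lemma \ref{lem:riccati}}
The product rule for the operator \eqref{eq:L} reads
$$
\cL(G\Lambda_bG^*)=(\cL G)\Lambda_bG^*+G\Lambda_b(\cL G)^*+G\,\E_W\big[W(G\Lambda_bG^*)W^*\big]G^* .
$$
By \eqref{eq:LG}, the first two terms are $\cO(\xi+n^{-1})$. By \eqref{eq:cov}, the third equals
$$
\sum_{k,l=1}^2G\Lambda_kG^*\,J_{kl}\,R_{lb}+\cO(n^{-1}).
$$
Multiplying by $\Lambda_a$ and applying $\tau$, we get
$$
\cL R=RJR+\cO(\xi+n^{-1}).
$$
Let $z(t)=\E R_tJ$. By Corollary \ref{cor:traces}, the entries of $R_t$ have variance $\cO(n^{-2})$, and $z'=\E(\cL R)_tJ+\cO(n^{-1/2})$. Together with Lemma \ref{lem:diag}, this gives
$$
z'=z^2+\cO(n^{-1/2}),\qquad z(0)=\Gamma .
$$
The function $\zeta(t)=\Gamma(I-t\Gamma)^{-1}$ solves $\zeta'=\zeta^2$ with $\zeta(0)=\Gamma$. Both $z$ and $\zeta$ are bounded on $[0,1]$, by \eqref{eq:norm} and Lemma \ref{lem:det} respectively. Hence $\|z^2-\zeta^2\|\le K\|z-\zeta\|$, and Gronwall's lemma gives $z=\zeta+\cO(n^{-1/2})$. Taking traces and using the variance bound again proves the first estimate.

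For the second estimate, replace every adjoint above by a transpose and use the second line of \eqref{eq:cov}. This replaces $R,J,\Gamma$ by $\ul R,\ul J,\ul\Gamma$ and changes nothing else.\qed

\section{Proof of Theorem \ref{th:clt} (part III)}\label{sec:III}
\begin{center}\emph{Estimates over $\Theta_n$ and conclusion}\end{center}

We saw after Lemma \ref{lem:det} that $\Delta_n$ and $\ul\Delta_n$ are positive, and $\Theta_n=\int_0^1v\le K$. For the lower bound, we show that discarding the off-diagonal entries of $M$ can only decrease the variance. The diagonal entries of $M$ contribute
$$
\Gamma_\circ=\begin{pmatrix}0&\alpha\\\tilde\alpha&0\end{pmatrix},\qquad
\ul\Gamma_\circ=\begin{pmatrix}0&\vartheta\alpha\\\bar\vartheta\tilde\alpha&0\end{pmatrix}
$$
to $\Gamma$ and $\ul\Gamma$. The sums defining $R$ and $\ul R$, together with $|\vartheta|\le1$, show that entry by entry
$$
|\ul\Gamma_\circ|\le\Gamma_\circ,\qquad |\ul\Gamma-\ul\Gamma_\circ|\le\Gamma-\Gamma_\circ .
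$$
Expand $\Gamma^k=(\Gamma_\circ+(\Gamma-\Gamma_\circ))^k$, do the same for $\ul\Gamma^k$, and compare term by term. This gives $|\tr\ul\Gamma^k-\tr\ul\Gamma_\circ^k|\le\tr\Gamma^k-\tr\Gamma_\circ^k$, whence
$$
\tr\Gamma^k+\re\tr\ul\Gamma^k\ \ge\ \tr\Gamma_\circ^k+\tr\ul\Gamma_\circ^k .
$$
The right side vanishes for odd $k$, and equals $2(1+|\vartheta|^k)(\alpha\tilde\alpha)^{k/2}$ for even $k$. So we may keep only the terms $k=2$ and $k=4$ when summing the series in \eqref{eq:logs}:
$$
\Theta_n\ \ge\ (1+|\vartheta|^2+\kappa)\,\alpha\tilde\alpha+\tfrac12(\alpha\tilde\alpha)^2\ \ge\ \tfrac12(\alpha\tilde\alpha)^2\ \ge\ c .
$$
Here we used $1+|\vartheta|^2+\kappa=\E|x|^4-1\ge0$ and Lemma \ref{lem:det}.

We can now replace $u$ by $u/\sqrt{\Theta_n}$ in \eqref{eq:char}. The characteristic function of $N(\cI_n-\E\cI_n)/\sqrt{\Theta_n}$ converges pointwise to $e^{-u^2/2}$, and L\'evy's continuity theorem completes the proof of Theorem \ref{th:clt}.\qed

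\section{Proof of Proposition \ref{prop:bias} (bias)}\label{sec:bias}

Integrate \eqref{eq:heat} with $h(\ell)=\ell$. By \eqref{eq:ends} and \eqref{eq:logs},
$$
N(\E\cI_n-V_n)=\tfrac12\log\ul\Delta_n-\tfrac12\kappa\alpha\tilde\alpha+\int_0^1nm_1m_2\,dt+\cO(\eps_n).
$$
It is therefore enough to show that $m_a=\cO(n^{-1})$.

Let $\Phi=\tr\Lambda_aG$ and $C=G\Lambda_aG$. The third derivative of $\Phi$ in the direction $U=U_{ij}(w)$ is $-6\tr(CUGUGU)$. It involves only the $2\times2$ submatrices with indices $i,j'$, on which $U$ is antidiagonal. It would vanish if the submatrices of $C$ and $G$ were diagonal. Hence
$$
|\cC_3^{ij}\Phi|\le K\big(|C_{ij'}|+|C_{j'i}|+|g_{ij}|\big).
$$
By the Cauchy--Schwarz inequality, these bounds add up to $\cO(n^{3/2})$. Thus all the terms of \eqref{eq:interp} other than $\cL\Phi$ are $\cO(1)$. Since $\E|\beta_a(H_t)|\le|m_a|+K/n$ by Corollary \ref{cor:traces}, we deduce from \eqref{eq:LG} that
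$$
|m_a'|\le K\big(|m_1|+|m_2|\big)+K/n,\qquad m_a(0)=0 .
$$
Gronwall's lemma gives $m_a=\cO(n^{-1})$.\qed

\appendix

\section{Proofs for Section \ref{sec:prelim}}

\subsection{Proof of Lemma \ref{lem:det}}\label{app:det}
We use the usual positivity argument for equations of this type; compare \cite{HLN08}. Let $\mu_a=\tau(\Lambda_aM)$, so that $\mu=(s\delta,s\tilde\delta)^T$. By \eqref{eq:norm}, the numbers $\mu_1,\mu_2,\alpha,\tilde\alpha$ are at most $K$. Hence $\|H_0\|\le K$, and $MM^*=(H_0^*H_0)^{-1}\ge cI$. The Hermitian part of $H_0$ is $sI+\cS(M)$, so
\begin{equation}\label{eq:ward}
\tfrac12(M+M^*)=sMM^*+M\cS(M)M^* .
\end{equation}
The last matrix is nonnegative, so $M_{kk}\ge c$ for all $k$. By Assumption \ref{A3}, it follows that $\mu_a\ge c$ and
$$
\alpha\ge\frac cn\sum_id_i^2\ge\frac{cn}N\,\tau(D)^2\ge c .
$$
In the same way, $\tilde\alpha\ge c$.

Multiply \eqref{eq:ward} by $\Lambda_a$ and apply $\tau$. Since $\cS(M)=\sum_{k,l}J_{kl}\mu_l\Lambda_k$, we get
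$$
\mu_a-(\Gamma\mu)_a=s\,\tau(\Lambda_aMM^*)\ge c\,\tau(\Lambda_a)\ge c\,\mu_a .
$$
The entries of $\Gamma$ are nonnegative and dominate the moduli of the entries of $\ul\Gamma$. Both matrices therefore have operator norm at most $1-c$ for the norm $\max_a|y_a|/\mu_a$ on $\C^2$. As $c\le\mu_a\le K$, this norm is uniformly equivalent to the Euclidean one, and the lemma follows.\qed

\subsection{Proof of Lemma \ref{lem:calc}}\label{app:calc}
The differential of $\Phi$ is bounded, which gives continuity and allows differentiation under the expectation. By \eqref{eq:M},
\begin{equation}\label{eq:deriv}
\frac d{dt}\E\Phi(H_t)=-\E\,d\Phi(H_t)[\cS(M)]+\sum_{i,j}\frac{\sigma_{ij}}{2\sqrt t}\,\E\,d\Phi(H_t)[U_{ij}(X_{ij})] .
\end{equation}
Fix $(i,j)$ and condition on the other entries of $X$. Write $x=X_{ij}$ and $\eta=\sqrt t\,\sigma_{ij}\le Kn^{-1/2}$. Then $\Phi(H_t)=f(\eta x)$ and $d\Phi(H_t)[U_{ij}(x)]=(\nabla_xf)(\eta x)$, where the derivatives of $f$ of orders $1$ to $5$ are bounded by $\lambda$. Let $\approx$ denote equality up to $\cO(\lambda\eta^3\eps_n)$. Taylor's formula at $0$ and $\E x=0$ give
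\begin{align*}
\E(\nabla_xf)(\eta x)&\approx\eta\,\cC_2f(0)+\tfrac12\eta^2\cC_3f(0)+\tfrac16\eta^3(\cC_4+3\cC_2^2)f(0),\\
\eta\,\E(\cC_2f)(\eta x)&\approx\eta\,\cC_2f(0)+\tfrac12\eta^3\cC_2^2f(0),\\
\eta^2\,\E(\cC_3f)(\eta x)&\approx\eta^2\cC_3f(0),\\
\eta^3\,\E(\cC_4f)(\eta x)&\approx\eta^3\cC_4f(0).
\end{align*}
In the first line, the remainder is at most $K\lambda\eta^3\,\E[|x|^4\min(1,\eta|x|)]$, because the fourth derivatives of $f$ are both bounded and Lipschitz. In the other lines it is $\cO(\lambda\eta^4)$. Combining the four lines,
$$
\E(\nabla_xf)(\eta x)\approx\E\Big[\Big(\eta\,\cC_2+\tfrac12\eta^2\cC_3+\tfrac16\eta^3\cC_4\Big)f\Big](\eta x).
$$
Insert this in \eqref{eq:deriv}. The errors add up to $\cO(\lambda\eps_n\sum\sigma_{ij}^4)=\cO(\lambda\eps_n)$, which proves \eqref{eq:interp}.

The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that the variance of a square-integrable function of independent variables is at most the sum, over the variables, of its expected conditional variance given all the others. It extends to complex functions by separating real and imaginary parts. With the notation above, the conditional variance attached to $(i,j)$ is at most
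$$
\E|f(\eta x)-f(0)|^2\le2\eta^2\|\nabla f(0)\|^2+K\lambda^2\eta^4\le4\eta^2\,\E\|\nabla f(\eta x)\|^2+K\lambda^2\eta^4 .
$$
Taking expectations and summing over $(i,j)$ gives \eqref{eq:ES}.\qed

\end{document}
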